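\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{{\bf R}}
\newcommand{\RPN}[1]{{\bf RP}^{#1}}
\newcommand{\CPN}[1]{{\bf CP}^{#1}}
\newcommand{\Rat}[2]{{\rm Rat}_{#1}({#2})}
\newcommand{\RRat}[2]{{\rm RRat}_{#1}({#2})}
\newcommand{\rat}[2]{{\bf rat}_{#1}({#2})}

\begin{document}

\title[Rational loops and interpolation]{Rational loops on a real projective
space\\ and Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of Mostovoy's theorem that rational maps
$\RPN{1}\rightarrow\RPN{m}$ of bounded degree approximate the homotopy type of
$\Omega\RPN{m}$. A family of loops is made rational by three straight-line
homotopies.
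\end{abstract}

\maketitle

\section{Introduction.}

A polynomial of degree at most $n$ can be given arbitrary values at $n+1$
points. We will show that this fact, together with a partition of unity and a
dimension count, implies the main theorem of Mostovoy's paper \cite{Mos} on
spaces of rational loops.

The model for that theorem is a result of Segal. Take $\infty$ and
$(1:\ldots:1)$ as basepoints, and for $n\geq 1$ write $\Rat{n}{m}$ for the space
of based rational maps $\CPN{1}\rightarrow\CPN{m}$ of degree $n$. Its points are
$(m+1)$-tuples of monic polynomials of degree $n$ without a common root. A map
is a {\em homotopy equivalence up to dimension $N$} if it is bijective on
$\pi_k$ for $k<N$ and surjective on $\pi_N$.

\begin{thm}{\rm \cite{Seg}}
The inclusion of $\Rat{n}{m}$ into the degree $n$ component of
$\Omega^2\CPN{m}$ is a homotopy equivalence up to dimension $n(2m-1)$.
\end{thm}

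The tuples with real coefficients form a subset $\RRat{n}{m}$ of $\Rat{n}{m}$.
Restricting them to $\RPN{1}$, we regard them as loops on $\RPN{m}$.

\begin{defn}{\rm \cite{Mos}}
We write $\rat{n}{m}$ for the subspace of $\Omega\RPN{m}$ formed by all uniform
limits of loops in $\RRat{n}{m}$.
\end{defn}

For $m=1$ the homotopy type of this space is known completely.

\begin{thm}{\rm \cite{Mos}}\label{thm:one}
The topological degrees of the loops in $\rat{n}{1}$ are
$-n,-n+2,\ldots,n$, and the loops of each degree form a contractible component.
\end{thm}

For $m>1$ the space $\Omega\RPN{m}$ has two components, $(\Omega\RPN{m})_0$ and
$(\Omega\RPN{m})_1$. The main theorem is the following.

\begin{thm}\label{thm:main}
Let $m>1$. Then
\[ \rat{n}{m}\hookrightarrow(\Omega\RPN{m})_{n\ {\rm mod}\ 2} \]
is a homotopy equivalence up to dimension $(n+1)(m-1)-1$, and hence up to
dimension $n(m-1)$.
\end{thm}

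The range $n(m-1)$ is Mostovoy's. His proof passes to the space $D(n,m)$ of
tuples with no common {\em real} root and to a configuration space of particles
mod~2. It then identifies the limit as $n\rightarrow\infty$, applies Segal's
method for homology stability, and for $m=2$ studies the action of the
fundamental group. For $D(n,m)$ the range $(n+1)(m-1)-1$ is also known, from the
work of Kozlowski and Yamaguchi \cite{KY,Y}; the tools in \cite{KY} are scanning
and Vassiliev's spectral sequence \cite{Vas}. The comparison of $D(n,m)$ with
$\rat{n}{m}$ is a separate matter. In \cite{Mos} it is made by collapsing
contractible fibres. Adamaszek, Kozlowski and Yamaguchi \cite{AKY} note that
contractibility of the fibres is not by itself sufficient; they prove a homology
equivalence and sketch how to make it a homotopy equivalence.

We keep Mostovoy's space $D(n,m)$, but use none of the results just quoted. The
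degree $n$ stays fixed, no homology is computed, and $m=2$ is not a special
case. The idea is to write a path in $\R^{m+1}\backslash 0$ as $(p,q)$, with $p$
in $\R$ and $q$ in $\R^m$. In a generic family with fewer than $(n+1)(m-1)$
parameters, $q$ has at most $n$ zeros apart from the endpoints. The values of
$p$ matter only at the zeros of $q$, so $p$ can be replaced by a polynomial of
degree $n$. But then $p$ has at most $n$ zeros, and $q$ can be replaced by a
polynomial for the same reason.

Section 2 compares $\rat{n}{m}$ with $D(n,m)$. Theorem~\ref{thm:one} is deduced
in section~3, and Theorem~\ref{thm:main} is proved in section~4.

\section{Polynomial paths.}

Parametrize $\RPN{1}$ by $x=\cot\theta$, $0\leq\theta\leq\pi$, and identify a
real polynomial $h(x)$ of degree at most $n$ with the function
$\sin^n\theta\cdot h(\cot\theta)$. These functions are the forms of degree $n$
in $\cos\theta$ and $\sin\theta$; they make up a vector space $V$ of dimension
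$n+1$. For $v\in V$ the value $v(0)$ is the coefficient of $x^n$, and
$v(\pi)=(-1)^nv(0)$. A non-zero element of $V$ has at most $n$ zeros in
$[0,\pi)$, so we have Lagrange interpolation: {\em exactly one element of $V$
takes given values at $n+1$ given distinct points of $[0,\pi)$.} We call a
vector-valued function on $[0,\pi]$ {\em polynomial} if its coordinates lie
in~$V$.

Change coordinates linearly in $\R^{m+1}$ so that $(1,\ldots,1)$ becomes
$e=(1,0,\ldots,0)$. Let $E$ be the space of continuous paths
\[ f:[0,\pi]\rightarrow\R^{m+1}\backslash 0,\qquad f(0)=e,\quad
f(\pi)=(-1)^ne, \]
with the metric given by the supremum norm $\|\cdot\|$. Let $S\subset E$ consist
of the paths on the unit sphere. The map $P(f)=f/|f|$ is a deformation
retraction of $E$ onto $S$. Path lifting identifies $S$ with
$(\Omega\RPN{m})_{n\ {\rm mod}\ 2}$ if $m>1$, and with the space of loops whose
degree has the parity of $n$ if $m=1$.

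Let $D=D(n,m)$ be the subspace of polynomial paths in $E$. In terms of $x$, its
points are the tuples $(f_0,\ldots,f_m)$ with no common real root, in which
$f_0$ is monic of degree $n$ and the other entries have smaller degree. The
tuples with no common complex root are dense in $D$, since $f_1+\epsilon$ is
coprime to $f_0$ for all but finitely many constants $\epsilon$. Their image
under $P$ is $\RRat{n}{m}$. Hence {\em $\rat{n}{m}$ is the closure of $P(D)$
in $S$.}

To choose polynomials continuously we use a standard selection argument, see for
instance \cite{Bro}.

\begin{lem}\label{lem:select}
Let $Y$ be a metric space and $W$ a finite-dimensional real vector space.
Suppose that a non-empty convex set $C_y\subset W$ is given for each $y\in Y$,
and that $U_w=\{y\mid w\in C_y\}$ is open for each $w\in W$. Then there is a
continuous map $s:Y\rightarrow W$ with $s(y)\in C_y$ for all $y$.
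\end{lem}

\begin{proof}
The sets $U_w$ cover $Y$. Take a locally finite partition of unity $\phi_w$
subordinate to them and put $s(y)=\sum_w\phi_w(y)\,w$.
\end{proof}

\begin{prop}\label{prop:P}
The map $P:D\rightarrow\rat{n}{m}$ is a homotopy equivalence for every
$m\geq 1$.
\end{prop}

\begin{proof}
For $\gamma\in\rat{n}{m}$ and $0<t\leq 1$ put
\[ C_{\gamma,t}=\{f\in D\mid \|Pf-\gamma\|<t\}. \]
This set is non-empty because $P(D)$ is dense in $\rat{n}{m}$, and for fixed $f$
the condition is open in $(\gamma,t)$. A polynomial path $f$ with $f(0)=e$
belongs to $C_{\gamma,t}$ if and only if
\[ \langle f(\theta),\gamma(\theta)\rangle>(1-t^2/2)\,|f(\theta)|
\quad\mbox{for all }\theta, \]
so $C_{\gamma,t}$ is convex in $V^{m+1}$ by the triangle inequality.
Lemma~\ref{lem:select} gives $s_t(\gamma)\in C_{\gamma,t}$ depending
continuously on $(\gamma,t)$.

The map $s_1$ is a homotopy inverse of $P$. Indeed,
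$\|Ps_t(\gamma)-\gamma\|<t$, so the maps $Ps_t$, completed by the identity at
$t=0$, form a homotopy from the identity of $\rat{n}{m}$ to $Ps_1$. On the other
hand, for $f\in D$ both $f$ and $s_1(Pf)$ lie in the convex set
$C_{Pf,1}\subset D$, so a straight-line homotopy joins the identity of $D$ to
$s_1P$.
\end{proof}

\begin{rem}
Building a homotopy out of finer and finer approximations is a familiar device
in the theory of homotopy negligible sets, compare \cite{Tor}.
\end{rem}

\section{Loops on $\RPN{1}$.}

Here we use the classical passage from a pair of real polynomials to a single
complex one, compare \cite{Seg}.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The map $(f_0,f_1)\mapsto f_0+if_1$ identifies $D(n,1)$ with the space of monic
complex polynomials of degree $n$ without real roots. The number $j$ of roots in
the upper half-plane is locally constant and takes the values $0,\ldots,n$. Move
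these roots along straight lines to $i$, and the others to $-i$. This contracts
the set of polynomials with a given $j$ to the point $(x-i)^j(x+i)^{n-j}$. The
corresponding path is $\theta\mapsto\exp(i(n-2j)\theta)$, which covers a loop of
degree $n-2j$. Now apply Proposition~\ref{prop:P}.
\end{proof}

\section{Loops on $\RPN{m}$: general position and interpolation.}

Let $B$ be the closed $k$-dimensional ball; for $k=0$ it is a point and
$\partial B$ is empty. By a {\em family} we mean a continuous map of pairs
\[ f:(B,\partial B)\rightarrow(E,D),\qquad z\mapsto f_z. \]
Homotopies of families are homotopies of maps of pairs. We also regard $f$ as a
function on $B\times[0,\pi]$, and write $f=(p,q)$, where $p$ is the first
coordinate and $q$ consists of the other $m$.

\begin{lem}\label{lem:generic}
If $k<(n+1)(m-1)$, every family is homotopic to one in which $q_z$ has at most
$n$ zeros in $(0,\pi)$ for each $z\notin\partial B$.
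\end{lem}

\begin{proof}
Let $U\subset\R^{k+1}$ be the interior of $B\times[0,\pi]$. The continuous
function
\[ \lambda=\tfrac12\min\bigl(|f|,\ {\rm dist}(\,\cdot\,,\partial U)\bigr) \]
is positive on $U$ and zero on $\partial U$. Choose a smooth map
$g:U\rightarrow\R^m$ with $|g-q/\lambda|<1$.

Given $z\notin\partial B$ and $0<\theta_0<\ldots<\theta_n<\pi$, there is exactly
one element of $V^m$ which agrees with $g(z,\cdot)$ at all the $\theta_j$. By
Cramer's rule it depends smoothly on $(z,\theta_0,\ldots,\theta_n)$. Since
\[ k+n+1<m(n+1)=\dim V^m, \]
the elements obtained in this way form a set of measure zero. Choose $a\in V^m$
outside this set with $\|a\|<1$, and define on $U$
\[ q'(z,\theta)=\lambda(z,\theta)\bigl(g(z,\theta)-a(\theta)\bigr). \]
By the choice of $a$, each $q'_z$ with $z\notin\partial B$ has at most $n$ zeros
in $(0,\pi)$. On $U$ we have $|q'-q|<2\lambda\leq|f|$. The first inequality
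shows that $q'$ extends continuously by $q$ to $\partial U$. The straight-line
homotopy from $(p,q)$ to $(p,q')$ is then stationary on $\partial U$, and it
misses $0$ by the second inequality.
\end{proof}

\begin{lem}\label{lem:replace}
Divide the coordinates of a family into two groups, $f=(u,v)$. Suppose that
$u_z$ has at most $n$ zeros in $(0,\pi)$ for each $z\notin\partial B$. Then $f$
is homotopic to a family $(u,w)$ in which every $w_z$ is polynomial.
\end{lem}

\begin{proof}
Let $C_z$ be the convex set of all polynomial functions $w$ such that
$w(0)=v_z(0)$ and
\[ \langle w(\theta),v_z(\theta)\rangle>0\quad
\mbox{for all }\theta\in[0,\pi]\mbox{ with }u_z(\theta)=0. \]
Since $v_z$ does not vanish at the zeros of $u_z$, this set contains any
polynomial function which agrees with $v_z$ at $0$ and at those zeros. For
$z\in\partial B$ one such function is $v_z$ itself. For $z\notin\partial B$ we
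obtain one by interpolating $v_z$ at $0$ and at the zeros of $u_z$ in $(0,\pi)$.
These are at most $n+1$ points, and agreement at $0$ implies agreement at $\pi$.
Thus $C_z$ is never empty.

Now fix $w$. The condition $w(0)=v_z(0)$ does not depend on $z$. The points
$(z,\theta)$ with $u_z(\theta)=0$ and
$\langle w(\theta),v_z(\theta)\rangle\leq 0$ form a compact set, whose
projection to $B$ is closed. Hence $\{z\mid w\in C_z\}$ is open, and
Lemma~\ref{lem:select} gives a continuous choice of $w_z\in C_z$.

The homotopy $(u,(1-t)v+tw)$ fixes the endpoints of the paths and is polynomial
over $\partial B$. It misses $0$, because wherever $u$ vanishes the second entry
has positive scalar product with $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $N=(n+1)(m-1)-1$ and consider a family $(p,q)$ with $k\leq N$. After
deforming it by Lemma~\ref{lem:generic}, we can apply Lemma~\ref{lem:replace}
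with $u=q$ and $v=p$. This makes every $p_z$ polynomial. As $p_z(0)=1$, each
$p_z$ now has at most $n$ zeros in $(0,\pi)$, so Lemma~\ref{lem:replace} applies
again, with $u=p$ and $v=q$. The resulting family lies entirely in $D$.

Thus the pair $(E,D)$ is $N$-connected, that is, $D\hookrightarrow E$ is a
homotopy equivalence up to dimension $N$. In the commutative diagram
\[ \begin{array}{ccl}
D & \hookrightarrow & E\\
\downarrow P & & \downarrow P\\
\rat{n}{m} & \hookrightarrow & S=(\Omega\RPN{m})_{n\ {\rm mod}\ 2}
\end{array} \]
the right-hand map is a deformation retraction, and the left-hand map is a
homotopy equivalence by Proposition~\ref{prop:P}. So the bottom map is a
homotopy equivalence up to dimension $N=n(m-1)+(m-2)\geq n(m-1)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AKY} M. Adamaszek, A. Kozlowski and K. Yamaguchi,
{\em Spaces of algebraic and continuous maps between real algebraic varieties},
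Q. J. Math. {\bf 62} (2011), 771--790; arXiv:0809.4893.

\bibitem{Bro} F. E. Browder,
{\em The fixed point theory of multi-valued mappings in topological vector
spaces}, Math. Ann. {\bf 177} (1968), 283--301.

\bibitem{KY} A. Kozlowski and K. Yamaguchi,
{\em Topology of complements of discriminants and resultants},
J. Math. Soc. Japan {\bf 52} (2000), 949--959.

\bibitem{Mos} J. Mostovoy,
{\em Spaces of rational loops on a real projective space},
Trans. Amer. Math. Soc. {\bf 353} (2001), 1959--1970; arXiv:math/9810012.

\bibitem{Seg} G. Segal,
{\em The topology of spaces of rational functions},
Acta Math. {\bf 143} (1979), 39--72.

\bibitem{Tor} H. Toru\'nczyk,
{\em Concerning locally homotopy negligible sets and characterization of
$l_2$-manifolds}, Fund. Math. {\bf 101} (1978), 93--110.

\bibitem{Vas} V. A. Vassiliev,
{\em Complements of discriminants of smooth maps: topology and applications},
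Transl. Math. Monographs {\bf 98}, Amer. Math. Soc., Providence, RI, 1992.

\bibitem{Y} K. Yamaguchi,
{\em Complements of resultants and homotopy types},
J. Math. Kyoto Univ. {\bf 39} (1999), 675--684.

\end{thebibliography}

\end{document}
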